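\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{cor}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\sPoint}{\mathfrak{s}}
\newcommand{\tPoint}{\mathfrak{t}}
\newcommand{\MinEx}{\textsf{MinEx}}
\newcommand{\MaxIn}{\textsf{MaxIn}}
\newcommand{\Oh}{\mathcal{O}}

\begin{document}
\title{Similarity of Polygonal Curves with Outliers by a Single Sweep}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Fr\'echet distance can be made tolerant of outliers by fixing a leash length and asking how little of two curves must be ignored (\MinEx\ problem), or how much of them can be matched (\MaxIn\ problem). For polygonal curves with $n$ segments, De Carufel, Gheibi, Maheshwari, Sack and Scheffer approximated both problems, up to an additive error of $\delta$ times the length of the longer curve, in $\Oh(\frac{n^3}{\delta}\log\frac{n}{\delta})$ time. We give a short, self-contained proof of their theorem. We cut the free space along equally spaced lines of slope $-1$, and one sweep finds a monotone path that meets as many of the resulting segments as possible. The argument uses only the convexity of the free space in each cell, and it lowers the running time to $\Oh(\frac{n^2}{\delta}\log\frac{n}{\delta})$. With a different choice of lines, the same algorithm is a $(1-\delta)$-approximation for the \MaxIn\ problem that runs in $\Oh(\frac{n^3}{\delta}\log\frac{n}{\delta})$ time, which answers a question of these authors.

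\noindent{\bf Keywords:} partial Fr\'echet similarity, outliers, approximation, monotone path, plane sweep.
\end{abstract}

\section{Introduction}\label{sec:intro}
Comparing two curves is a basic task in shape matching and in the analysis of trajectories. A standard measure is the Fr\'echet distance \cite{AG}: the shortest leash with which a person and a dog can traverse one curve each without going back. Since it is a maximum over the whole walk, a single outlier can determine its value. Buchin, Buchin and Wang \cite{BBW} therefore fix a leash length $\eps$ and measure the portions of the curves on which this leash suffices. In the terminology of \cite{DGMSS}, there are two versions of the problem.

\smallskip
\noindent{\bf Min-Exclusion (\MinEx) Problem:} Find a walk that minimizes the distance covered by the person and the dog together while they are more than $\eps$ apart.

\noindent{\bf Max-Inclusion (\MaxIn) Problem:} Find a walk that maximizes the distance they cover while they are at most $\eps$ apart.
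\smallskip

For the $L_1$- and $L_\infty$-metrics, both problems can be solved exactly in $\Oh(n^3\log n)$ time \cite{BBW}. For the Euclidean metric, De Carufel et al.\ \cite{DGMSS} showed that they are not solvable by radicals. This motivates their main theorem \cite[Theorem~3]{DGMSS}, an additive approximation in $\Oh(\frac{n^3}{\delta}\log\frac n\delta)$ time, which is the result we reprove. Later work describes the optimal walks for a single pair of segments \cite{MSS,BBSW}, but we know of no other proof of the theorem.

The proof in \cite{DGMSS} builds a graph in which an optimal walk can be imitated. It lays a grid over the free-space diagram, adds a line through every crossing of the grid with an ellipse, and reroutes an optimal path along the resulting arrangement by a case analysis. That graph has size $\Oh(n^4/\delta^2)$, so a second graph, with recursively placed Steiner points, is needed for the final bound. Our proof needs neither graph. We do not round a path to a grid; we only inspect it at equally spaced times.

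\subsection{Preliminaries}\label{sec:prelim}
Let $T_1$ and $T_2$ be polygonal curves in the plane with at most $n$ segments each. We parameterize them by arc length, denote their lengths by $|T_1|,|T_2|>0$, and put $L=|T_1|+|T_2|$. The \emph{deformed free-space diagram} is the rectangle $F=[0,|T_1|]\times[0,|T_2|]$, with corners $\sPoint=(0,0)$ and $\tPoint=(|T_1|,|T_2|)$. Its \emph{free space} is the closed set
\[
W=\{(x,y)\in F:\ \|T_1(x)-T_2(y)\|\le\eps\},
\]
where $\|\cdot\|$ is the Euclidean norm. Points of $W$ are \emph{free} and the others are \emph{forbidden}. The interior vertices of the curves define at most $2n-2$ vertical and horizontal lines, which divide $F$ into closed rectangular \emph{cells}.

A \emph{path} is a continuous curve from $\sPoint$ to $\tPoint$ along which neither coordinate decreases. A path $\pi$ meets each \emph{antidiagonal} $\{(x,y)\in F: x+y=t\}$, $0\le t\le L$, in exactly one point. We denote this point by $\pi(t)$ and call $t$ the \emph{time}.

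\begin{observation}\label{obs}
The free space of each cell is convex {\rm\cite{AG}}. Every path and every antidiagonal can be cut into fewer than $2n$ closed pieces, each contained in one cell.
\end{observation}
\begin{proof}
On a cell, $T_1(x)-T_2(y)$ is an affine function of $(x,y)$, and the free space is the preimage of a disk. For the second claim, cut at the first point on each of the dividing lines.
\end{proof}

We compute on a real RAM with square roots. The free part of a segment in a cell is then found in constant time from a quadratic inequality. Logarithms in running times are taken to be at least $1$. We write $[P]$ for $1$ if $P$ holds and for $0$ otherwise.

\subsection{Problem Definition}\label{sec:def}
A walk is a pair $(\alpha_1,\alpha_2)$ of monotone parameterizations, that is, the pair of coordinate functions of a path $\pi$. At time $t$, the person and the dog have together covered a distance of $t$. Hence the matched length is the measure $w(\pi)$ of the set of \emph{free times} $\{t:\pi(t)\in W\}$, and the ignored length is $L-w(\pi)$. These are the \emph{qualities} $Q^W_{\alpha_1\alpha_2}$ and $Q^B_{\alpha_1\alpha_2}$ of the walk.\footnote{In \cite{DGMSS}, $Q^B_{\alpha_1\alpha_2}$ is measured on the closure of the set of forbidden times. This can only increase it, and makes no difference if the free times form finitely many intervals. By the proof of Lemma~\ref{lem:sample}, straightening gives any path this form without decreasing $w$. So the two conventions agree on the optimum and on our output.} The optimal values of the \MaxIn\ and \MinEx\ problems are
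\[
Q^W(T_1,T_2)=\sup_\pi w(\pi)\qquad\text{and}\qquad Q^B(T_1,T_2)=L-Q^W(T_1,T_2).
\]

\subsection{New results}\label{sec:new}
In Section~\ref{sec:alg}, we prove Theorem~3 and Corollary~3 of \cite{DGMSS}, with a running time that is smaller by a factor of $n$ (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). We replace length by the number of free antidiagonal segments that a path meets (Lemma~\ref{lem:sample}). The key point is that the two endpoints of each segment can be scored separately (Lemma~\ref{lem:score}), so that a sweep maximizes this number exactly (Lemma~\ref{lem:sweep}).

In Section~\ref{sec:fptas}, which is not needed for that proof, we derive a fully polynomial-time approximation scheme (FPTAS) for the \MaxIn\ problem. Its existence is left open in \cite[Section~4.2]{DGMSS}.

Several ingredients are known. The path formulation comes from \cite{BBW,DGMSS}, and the time $x+y$ is used, for example, in \cite{MSS,BBSW}. From \cite{DGMSS} we keep the idea of charging a small error to each visited cell, and the final construction by shortcuts. The sweep is a variant of patience sorting \cite{AD} and of the greedy algorithm for up-right matching \cite{KLM}. We analyze it by storing a value function through its breakpoints, as Rote \cite{Rote} does for isotonic regression. Our contribution is the reduction to this sweep. Everything we use is proved below.

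\section{An Approximation Algorithm}\label{sec:alg}
Fix a spacing $\eta>0$, and call the multiples of $\eta$ in $[0,L]$ the \emph{sample times}. A \emph{chord} is a connected component of the intersection of $W$ with the antidiagonal of a sample time. It is a closed segment of slope $-1$, with a \emph{left} (upper) endpoint and a \emph{right} (lower) endpoint, which may coincide. Let $c(\pi)$ be the number of chords that a path $\pi$ meets. Equivalently, $c(\pi)$ is the number of sample times at which $\pi$ is free. The algorithm is as follows.

\medskip
\noindent{\bf Step 1: Construct the chords.} List the two endpoints of every chord as $p_1,\dots,p_m$, where $p_i=(x_i,y_i)$, in order of nondecreasing $x_i$. Among endpoints with the same $x$-coordinate, put the left endpoints first.

\smallskip
\noindent{\bf Step 2: Sweep.} Start with an empty multiset $Y$. For $i=1,\dots,m$:
\begin{itemize}
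\item If $p_i$ is a right endpoint, insert $y_i$ into $Y$.
\item If $p_i$ is a left endpoint, let $z_i$ be the smallest element of $Y$ greater than $y_i$, and delete one copy of it. If there is no such element, put $z_i=\infty$.
\end{itemize}

\noindent{\bf Step 3: Trace back.} Put $h_{m+1}=|T_2|$ and, for $i=m,\dots,1$,
\[
h_i=\begin{cases}
y_i & \text{if $p_i$ is a left endpoint and } y_i<h_{i+1}<z_i,\\
h_{i+1} & \text{otherwise.}
\end{cases}
\]
Let $\rho$ be the polygonal path with vertices $\sPoint,(x_1,h_1),\dots,(x_m,h_m),\tPoint$.

\smallskip
\noindent{\bf Step 4: Straighten.} Cut $\rho$ into pieces as in Observation~\ref{obs}. In each piece that meets $W$, replace the part between its first and its last free point by a line segment. Output the resulting path $\bar\rho$.

\medskip
Step 4 can be applied to any path $\pi$, and we denote the result by $\bar\pi$. The first lemma shows that, after straightening, counting chords is almost the same as measuring length.

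\begin{lemma}\label{lem:sample}
Every path $\pi$ satisfies $w(\bar\pi)\ge w(\pi)$, $c(\bar\pi)\ge c(\pi)$ and $|w(\bar\pi)-\eta\,c(\bar\pi)|\le 2n\eta$.
\end{lemma}
\begin{proof}
Each new segment is monotone, spans the same times as the part it replaces, and is free by convexity. Thus every free time of $\pi$ is a free time of $\bar\pi$, which gives the first two inequalities. Moreover, the free times of $\bar\pi$ form fewer than $2n$ disjoint closed intervals. An interval of length $\ell$ contains between $\ell/\eta-1$ and $\ell/\eta+1$ sample times. Summing over the intervals gives the third inequality.
\end{proof}

It remains to show that $\rho$ maximizes $c$. A path can miss a chord by passing above its left endpoint or below its right endpoint, but it cannot do both. We therefore score the endpoints separately. Put
\[
f_i(h)=\begin{cases}
-[h>y_i] & \text{if $p_i$ is a left endpoint,}\\
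\phantom{-}[h\ge y_i] & \text{if $p_i$ is a right endpoint.}
\end{cases}
\]
A \emph{height sequence} is a sequence $0\le h_1\le\dots\le h_m\le|T_2|$. Its \emph{score} is $\sum_i f_i(h_i)$, and its path is the polygonal path with vertices $\sPoint,(x_1,h_1),\dots,(x_m,h_m),\tPoint$.

\begin{lemma}\label{lem:score}
The path of a height sequence of maximum score maximizes $c$ among all paths.
\end{lemma}
\begin{proof}
Consider any height sequence, and a chord with left endpoint $p_i$ and right endpoint $p_j$. Then $i<j$ and $y_i\ge y_j$. Call the chord \emph{caught} if $h_i\le y_i$ and $h_j\ge y_j$. If $h_i>y_i$, then $h_j\ge h_i>y_j$, so $f_i(h_i)+f_j(h_j)=-1+1=0$. If $h_i\le y_i$, this sum is $[h_j\ge y_j]$. Hence the score is the number of caught chords.

The path of the sequence meets every caught chord. Indeed, the time $t$ of such a chord satisfies $x_i+h_i\le t\le x_j+h_j$, so at time $t$ the $x$-coordinate of the path lies in $[x_i,x_j]$.

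Conversely, let $\pi$ be any path. Let $h_i$ be the lowest height of $\pi$ on the line $x=x_i$ if $p_i$ is a left endpoint, and the highest if $p_i$ is a right endpoint. This sequence is nondecreasing, because $\pi$ is monotone and left endpoints come first in ties. If $\pi$ meets the chord $p_ip_j$ at $(x,y)$, then $x_i\le x\le x_j$, and so $h_i\le y\le y_i$ and $h_j\ge y\ge y_j$. Thus the chord is caught, and the maximum score is at least $c(\pi)$.
\end{proof}

\begin{lemma}\label{lem:sweep}
Steps 2 and 3 compute a height sequence of maximum score.
\end{lemma}
\begin{proof}
For $h\ge0$, let $g_i(h)$ be the maximum of $f_1(h_1)+\dots+f_i(h_i)$ over $0\le h_1\le\dots\le h_i\le h$. Then $g_0=0$, each $g_i$ is nondecreasing, and
\begin{equation}\label{eq:dp}
g_i(h)=\max_{0\le h'\le h}\bigl(g_{i-1}(h')+f_i(h')\bigr).
\end{equation}
We show by induction that, after $p_i$ has been processed, $g_i(h)$ is the number of elements of $Y$ that are at most $h$. This is clear for $i=0$.

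If $p_i$ is a right endpoint, then both terms in \eqref{eq:dp} are nondecreasing, so $h'=h$ is a maximizer. Hence $g_i(h)=g_{i-1}(h)+[h\ge y_i]$, which is the effect of inserting $y_i$.

If $p_i$ is a left endpoint and $h\le y_i$, then $h'=h$ is a maximizer, with value $g_{i-1}(h)$. For $h>y_i$, the candidates are $h'=y_i$, with value $g_{i-1}(y_i)$, and $h'=h$, with value $g_{i-1}(h)-1$. By induction, $g_{i-1}(h)-g_{i-1}(y_i)$ is $0$ if $h<z_i$ and at least $1$ if $h\ge z_i$. So $h'=y_i$ is a maximizer in the first case, and $h'=h$ in the second. Altogether $g_i(h)=g_{i-1}(h)-[h\ge z_i]$, which is the effect of deleting $z_i$. This completes the induction.

Step 3 takes as $h_i$ precisely the maximizer just found for $h=h_{i+1}$. Thus $0\le h_i\le h_{i+1}$ and $f_i(h_i)=g_i(h_{i+1})-g_{i-1}(h_i)$. The score telescopes to $g_m(|T_2|)$, which is the maximum.
\end{proof}

We now combine the three lemmas.

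\begin{theorem}\label{thm:main}
Let $T_1$ and $T_2$ be polygonal curves in the plane with at most $n$ segments each, let $\eps\ge0$, and let $\delta>0$. In $\Oh(\frac{n^2}{\delta}\log\frac n\delta+n)$ time, one can compute parameterizations $(\tilde\alpha_1,\tilde\alpha_2)$ and their quality $Q^B_{\tilde\alpha_1\tilde\alpha_2}$, where
\[
Q^B(T_1,T_2)\le Q^B_{\tilde\alpha_1\tilde\alpha_2}\le Q^B(T_1,T_2)+\delta\cdot\max\{|T_1|,|T_2|\}.
\]
Suppose also that the two starting points are within distance $\eps$, and so are the two ending points. Then, within the same time, one can replace subcurves of total length $Q^B_{\tilde\alpha_1\tilde\alpha_2}$ by segments so that the resulting polygonal curves $T_1'$ and $T_2'$ have Fr\'echet distance at most $\eps$.
\end{theorem}
The term $+\,n$ matters only for $\delta>n$. It can be disregarded, since for $\delta\ge2$ every walk meets the error bound.
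\begin{proof}
Run the algorithm with $\eta=\frac{\delta}{4n}\max\{|T_1|,|T_2|\}$, and let $\tilde\alpha_1,\tilde\alpha_2$ be the coordinate functions of $\bar\rho$. By Lemmas~\ref{lem:score} and~\ref{lem:sweep}, $\rho$ maximizes $c$. For every path $\pi$, Lemma~\ref{lem:sample} therefore gives $c(\bar\rho)\ge c(\rho)\ge c(\bar\pi)$ and
\begin{equation}\label{eq:error}
w(\bar\rho)\ \ge\ \eta\,c(\bar\rho)-2n\eta\ \ge\ \eta\,c(\bar\pi)-2n\eta\ \ge\ w(\bar\pi)-4n\eta\ \ge\ w(\pi)-4n\eta.
\end{equation}
Taking the supremum over $\pi$ and subtracting from $L$ proves the upper bound. The lower bound holds because $\bar\rho$ is a path.

There are at most $L/\eta+1\le 8n/\delta+1$ sample times. For each of them, we walk along the antidiagonal cell by cell and join the free parts that touch. This takes $\Oh(n)$ time and yields fewer than $2n$ chords. If $\eta>L$, the only sample time is $0$ and $m\le2$; otherwise $m=\Oh(n^2/\delta)$. Sorting and sweeping take $\Oh(m\log m)$ time, with $Y$ stored in a balanced search tree. Steps 3 and 4 take $\Oh(m+n)$ time. They also give $w(\bar\rho)$, which is the total time spanned by the new segments.

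Finally, suppose that $\sPoint,\tPoint\in W$. Then the forbidden times of $\bar\rho$ form fewer than $2n$ open intervals, of total length $Q^B_{\tilde\alpha_1\tilde\alpha_2}$. During each of them, $\bar\rho$ runs from a free point $(x,y)$ to a free point $(x',y')$. Replace the subcurves $T_1[x,x']$ and $T_2[y,y']$ by segments, and traverse these simultaneously at constant speeds. The leash vector is then a convex combination of $T_1(x)-T_2(y)$ and $T_1(x')-T_2(y')$, so its length is at most $\eps$. At all other times, follow $\bar\rho$. This walk shows that $T_1'$ and $T_2'$ have Fr\'echet distance at most $\eps$.
\end{proof}

Since the two qualities of a walk add up to $L$, the same output serves for the \MaxIn\ problem.

\begin{cor}\label{cor:main}
The parameterizations of Theorem~\ref{thm:main} satisfy
\[
Q^W(T_1,T_2)-\delta\cdot\max\{|T_1|,|T_2|\}\le Q^W_{\tilde\alpha_1\tilde\alpha_2}\le Q^W(T_1,T_2),
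\]
and the subcurves kept in $T_1'$ and $T_2'$ have total length $Q^W_{\tilde\alpha_1\tilde\alpha_2}$.
\end{cor}

\section{An FPTAS for the \MaxIn\ Problem}\label{sec:fptas}
To obtain a relative error, we tie $\eta$ to a lower bound on the optimum. This is also the approach of \cite[Section~4.2]{DGMSS}, where the running time grows with the inverse of the lower bound. We avoid this by choosing a lower bound that also controls the number of chords.

For a cell $C$, let $I_C=\{x+y:(x,y)\in W\cap C\}$. This is a closed interval, possibly empty. Let $\lambda$ be the largest length of any $I_C$. The next proof uses the path that stays closest to the monotone axis of a cell, as described by Maheshwari, Sack and Scheffer \cite{MSS}; see also \cite{BBSW}.

\begin{lemma}\label{lem:lower}
Each $I_C$ can be computed in constant time, and $\lambda\le Q^W(T_1,T_2)$.
\end{lemma}
\begin{proof}
On $C=[a,a']\times[b,b']$, we have $T_1(x)-T_2(y)=r+xu-yv$ for a vector $r$ and unit vectors $u,v$. With $t=x+y$ and $d=x-y$, this equals $r+\frac t2(u-v)+\frac d2(u+v)$. Since $u-v$ and $u+v$ are orthogonal, the squared norm is a function of $t$ plus the convex function $d\,\langle r,u+v\rangle+\frac{d^2}{4}\|u+v\|^2$ of $d$. Let $d_0$ minimize the latter (take $d_0=0$ if $u+v=0$).

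For $a+b\le t\le a'+b'$, the points of $C$ with time $t$ are those with $\max\{a,t-b'\}\le x\le\min\{a',t-b\}$. Among them, the leash is therefore shortest at
\[
x(t)=\operatorname{median}\Bigl(\max\{a,t-b'\},\ \tfrac{t+d_0}{2},\ \min\{a',t-b\}\Bigr).
\]
This function is continuous and has $\Oh(1)$ linear pieces, with slopes in $[0,1]$. Hence $(x(t),t-x(t))$ traces a monotone polygonal curve of constant size, which is free exactly when $t\in I_C$. This yields $I_C$ in constant time. Joining the curve to $\sPoint$ and $\tPoint$ gives a path whose free times include $I_C$.
\end{proof}

\begin{theorem}\label{thm:fptas}
Let $T_1$, $T_2$ and $\eps$ be as in Theorem~\ref{thm:main}, and let $0<\delta<1$. In $\Oh(\frac{n^3}{\delta}\log\frac n\delta)$ time, one can compute parameterizations $(\tilde\alpha_1,\tilde\alpha_2)$ with $Q^W_{\tilde\alpha_1\tilde\alpha_2}\ge(1-\delta)\,Q^W(T_1,T_2)$.
\end{theorem}
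\begin{proof}
The free times of every path lie in $U=\bigcup_C I_C$. If $\lambda=0$, then $U$ is finite and every path is optimal. Otherwise, put $\eta=\frac{\delta\lambda}{4n}$. In each connected component of $U$, place sample times at spacing $\eta$, starting from its smallest point. Lemma~\ref{lem:sample} remains valid, since each interval of free times lies in one component. Lemmas~\ref{lem:score} and~\ref{lem:sweep} hold for any finite set of sample times. By \eqref{eq:error} and Lemma~\ref{lem:lower}, the error of the algorithm is at most $4n\eta=\delta\lambda\le\delta\,Q^W(T_1,T_2)$.

Each $I_C$ contains at most $\lambda/\eta+1=4n/\delta+1$ sample times. Hence there are $\Oh(n^3/\delta)$ pairs consisting of a cell $C$ and a sample time in $I_C$. We find $U$ by sorting, and list these pairs with one binary search per cell. Each pair contributes one free segment. Sorting the segments on each antidiagonal and joining those that touch gives the chords. Thus $m=\Oh(n^3/\delta)$, and all steps take $\Oh(\frac{n^3}{\delta}\log\frac n\delta)$ time.
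\end{proof}

\section{Conclusion}\label{sec:conclusion}
Up to a small error per cell, the \MinEx\ and \MaxIn\ problems ask for a monotone path that meets as many antidiagonal segments as possible, and one sweep finds such a path. This proves the approximation theorem of De Carufel et al.\ with running time $\Oh(\frac{n^2}{\delta}\log\frac n\delta)$, and it gives an FPTAS for the \MaxIn\ problem. Our method does not give a relative error for the \MinEx\ problem, whose optimum can be much smaller than $\lambda$, and we leave that question open.

\end{document}
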